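\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\ab}{{\alpha\beta}}

\begin{document}

\title{Necessary and sufficient conditions for the compactness property of the linearized Boltzmann operator for monatomic and polyatomic mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
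\maketitle

\begin{abstract}
Under a cutoff assumption, the linearized Boltzmann collision operator is the difference of the collision frequency and an integral operator $K$. Various conditions on the collision kernel are known to make $K$ compact. We obtain conditions that are both necessary and sufficient, for mixtures of monatomic and polyatomic species with a continuous internal energy, arbitrary masses, and arbitrary numbers of internal degrees of freedom. For every kernel that grows at most polynomially under dilations, compactness of each term of $K$ is reduced to a problem in the internal energy alone. We solve this problem for monatomic mixtures, and for kernels comparable to a power $E^{\zeta/2}$ of the collision energy times any integrable angular factor, with a possible singularity at small relative velocities. For a single gas with $\delta\geq2$ internal degrees of freedom, the kernel $E^{\zeta/2}$ gives a compact $K$ if and only if $|\zeta|<3+\delta$, and all integrable angular factors are admissible if and only if $-3-\delta<\zeta\leq1+\delta$. Finally, the linearized operator is shown to be Fredholm for all $\zeta\geq0$ under a mere integrability assumption, whether or not $K$ is compact.
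\end{abstract}

\section{Introduction\label{S1}}

Linearizing the Boltzmann collision operator around a Maxwellian gives, for cutoff kernels, an operator $\mathcal{L}=\nu-K$, where $\nu$ is the collision frequency. Much of the theory near equilibrium, including the Chapman--Enskog expansion \cite{BBBD}, relies on compactness of $K$. For a monatomic gas this property goes back to Grad \cite{Gr}, see also Drange \cite{Dr}, and for monatomic mixtures it is due to Boudin, Grec, Pavi\'c, and Salvarani \cite{BGPS}. Levermore and Sun \cite{LS} replaced Grad's cutoff by an integrability assumption, for a single monatomic gas and with $K$ normalized by the collision frequency.

For polyatomic gases with a continuous internal energy \cite{BL,BDLP,DMS}, the known hypotheses are upper bounds on the collision kernel $B$. Let $E$ be the energy in the center of mass frame, $\Psi$ the product of the relative speeds before and after the collision, and $\delta$ the number of internal degrees of freedom. For a single gas with $\delta\geq2$, Bernhoff \cite{Be23} proved compactness if $B\leq CE(1+\Psi^{\gamma/2-1})$, where $0<\gamma<1$. Brull, Shahine, and Thieullen \cite{BST} used a Hilbert--Schmidt argument under a weighted square integrability condition, which for $B=E^{\zeta/2}$, $\zeta\geq0$, means $\zeta<\delta-2$. The work closest to the present one is Bernhoff's paper \cite{Be24} on mixtures of monatomic species and polyatomic species with $\delta\geq2$. Its main theorem states that $K$ is compact if
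\begin{equation}
B\leq CE^{1/2}\left(1+\Psi^{\gamma/2-1}\right),\qquad 0<\gamma<1. \label{old}
\end{equation}
These results, and their counterparts for related models, are surveyed in \cite{BBCG}. They all give sufficient conditions.

Here we determine when compactness holds for the model of \cite{Be24}, with no restriction on the numbers of internal degrees of freedom. We first show that, for any kernel, a term of $K$ is compact as soon as its average over unit cubes in velocity is compact. Under a mild growth condition this becomes a criterion for a family of operators acting on the internal energy only. We then evaluate the criterion for kernels comparable to
\[
E^{\zeta/2}\,b(\cos\theta)\left(1+\Psi^{-a}\right),\qquad \zeta\in\mathbb{R},\quad 0\leq a<3,\quad b\in L^1(\mathbb{S}^2),
\]
and obtain an explicit necessary and sufficient condition on $\zeta$, $a$, and $b$. The compactness theorems of \cite{Be23,Be24} are particular cases of the sufficiency part. The condition shows that internal degrees of freedom improve compactness. For hard potentials an integrable $b$ is not enough in a monatomic gas, whereas in a single gas with $\delta\geq2$ it is enough for all $0\leq\zeta\leq3$.

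For the Fredholm property it suffices that $K$ be compact relative to $\nu$. We prove this for all hard potentials, assuming only integrability in the scattering angle and the Borgnakke--Larsen parameters. This is the type of cutoff used in the space homogeneous theory of Alonso, \v{C}oli\'c, and Gamba \cite{ACG}, and the result is a counterpart of \cite{LS} for polyatomic mixtures.

The general criterion is derived from Galilean invariance and scaling. We also use two classical ideas: domination by compact positive operators, cf.\ Dodds and Fremlin \cite{DF}, and approximation of integrable kernels by bounded ones, cf.\ \cite{LS}. The versions that we need are proved below.

Section \ref{S2} describes the model, and Section \ref{S3} states the results. The general criterion is proved in Section \ref{S4} and made explicit in Section \ref{S5}. Section \ref{S6} treats the collision frequency and relative compactness.

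\section{Model\label{S2}}

We recall the model of \cite{DMS,BBBD,Be24}, in a notation that covers both kinds of species at once. There are $s\geq1$ species. Species $\alpha$ has mass $m_\alpha>0$ and $\delta_\alpha\in[0,\infty)$ internal degrees of freedom, where $\delta_\alpha=0$ means that it is monatomic. Let $\lambda_\alpha$ be the measure $I^{\delta_\alpha/2-1}dI$ on $[0,\infty)$ if $\delta_\alpha>0$, and the unit mass at $I=0$ if $\delta_\alpha=0$. A particle of species $\alpha$ has a state $\bZ=(\bx,I)$, with $\bx\in\mathbb{R}^3$, and the energy $H=m_\alpha|\bx|^2/2+I$. Put
\[
d\bZ=d\bx\,d\lambda_\alpha(I),\qquad \mathfrak{h}_\alpha=L^2(d\bx\,d\lambda_\alpha),\qquad \mathfrak{h}=\mathfrak{h}_1\times\dots\times\mathfrak{h}_s .
\]
Distribution functions are densities with respect to $d\bZ$. Multiplying the polyatomic components by $I^{\delta_\alpha/4-1/2}$ maps $\mathfrak{h}$ unitarily onto the space used in \cite{Be24}, and identifies the linearized operators.

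The letters $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\leq f\leq Cg$.

\subsection{Collision operator}

A collision $(\bZ,\bZ_*)\to(\bZ',\bZ_*')$ between species $\alpha$ and $\beta$ preserves
\[
\bG=\frac{m_\alpha\bx+m_\beta\bx_*}{m_\alpha+m_\beta}\quad\text{and}\quad
E=\frac{\mu}{2}|\bg|^2+I+I_*=\frac{\mu}{2}|\bg'|^2+I'+I_*',
\]
where $\bg=\bx-\bx_*$, $\bg'=\bx'-\bx_*'$, and $\mu=m_\alpha m_\beta/(m_\alpha+m_\beta)$. It is described by $\bG$ and by the Galilean invariant variable $y=(\bg,I,I_*,\bg',I',I_*')$. Let $\theta$ be the angle between $\bg$ and $\bg'$, and put
\[
\bo=\bg'/|\bg'|,\qquad \Psi=|\bg||\bg'|,\qquad D=\delta_\alpha+\delta_\beta .
\]
With $\boldsymbol{\delta}$ denoting Dirac's delta, and for a suitable $c$ independent of $E$,
\begin{equation}
d\varpi_E=cE^{-(1+D)/2}\,\boldsymbol{\delta}\Big(\frac{\mu}{2}|\bg'|^2+I'+I_*'-E\Big)\,d\bg'\,d\lambda_\alpha(I')\,d\lambda_\beta(I_*') \label{pE}
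\end{equation}
is a probability measure. The Borgnakke--Larsen parameters are given by $\mu|\bg'|^2/2=RE$ and $I'=r(1-R)E$. They are partly constant when monatomic species take part. The law $\varpi$ of $(\theta,r,R)$ under $\varpi_E$ does not depend on $(\bg,I,I_*)$. Moreover, $\bo$ is uniform and independent of $(r,R)$, and $R$ has a density proportional to $R^{1/2}(1-R)^{D/2-1}$ if $D>0$, while $R=1$ if $D=0$.

On the space of the variable $y$ we use the measure
\begin{align}
d\tau&=d\bg\,d\lambda_\alpha(I)\,d\lambda_\beta(I_*)\,d\varpi_E(\bg',I',I_*') \label{tau1}\\
&=cE^{(1+D)/2}\,dE\,d\varpi_E(\bg,I,I_*)\,d\varpi_E(\bg',I',I_*') \label{tau2}\\
&=\frac{c\,|\bg'|}{E^{(1+D)/2}}\one_{I'+I_*'<E}\,d\bg\,d\bo\,d\lambda_\alpha(I)\,d\lambda_\beta(I_*)\,d\lambda_\alpha(I')\,d\lambda_\beta(I_*'). \label{tau3}
\end{align}
The measure $dA=d\bG\,d\tau=d\bZ\,d\bZ_*\,d\varpi_E$ has two symmetries: the exchange of primed and unprimed variables, and the exchange of starred and unstarred variables together with $\alpha\leftrightarrow\beta$. \emph{Collision kernels} are measurable functions
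\[
B_\ab=B_\ab(|\bg|,\cos\theta,I,I_*,I',I_*')\in[0,\infty)
\]
with the same two symmetries. Up to constant factors they are the kernels $B_{i\ab}$ of \cite{Be24}. The collision operator is
\[
Q_\alpha(f,f)=\sum_{\beta=1}^s\int B_\ab\left(f_\alpha'f_{\beta*}'-f_\alpha f_{\beta*}\right)d\varpi_E\,d\bZ_* .
\]

\subsection{Collision invariants and Maxwellian distributions}

Collisions conserve the number of particles of each species, the momentum, and the energy $H+H_*=H'+H_*'$. After a choice of frame and units, a Maxwellian has the components $M_\alpha=c_\alpha e^{-H}$, with constants $c_\alpha>0$.

\subsection{Linearized collision operator}

The substitution $f=M+M^{1/2}h$ leads to the symmetric nonnegative operator $\mathcal{L}=\nu-K$, cf.\ \cite[Section 2.3]{Be24}, where $\nu=\mathrm{diag}(\nu_1,\dots,\nu_s)$ and
\begin{align}
\nu_\alpha&=\sum_{\beta=1}^s c_\beta\int B_\ab\,e^{-H_*}\,d\varpi_E\,d\bZ_*, \notag\\
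(Kh)_\alpha&=\sum_{\beta=1}^s\Big(c_\beta K_{\ab3}h_\alpha+\sqrt{c_\alpha c_\beta}\,(K_{\ab2}-K_{\ab1})h_\beta\Big). \label{dec}
\end{align}
The loss term $K_{\ab1}$ and the gain terms $K_{\ab2}$, $K_{\ab3}$ share one structure. Each couples $\bZ$ to a second state $\hat{\bZ}=(\hat{\bx},\hat I)$, of species $\ha$ and energy $\hat H$, with a weight given by the total energy $S$ of the other two states:
\begin{equation}
(\phi,K_{\ab j}\psi)=\int B_\ab\,e^{-S/2}\phi(\bZ)\psi(\hat{\bZ})\,dA,\qquad
\begin{array}{c|ccc}
j&\hat{\bZ}&\ha&S\\ \hline
1&\bZ_*&\beta&H'+H_*'\\
2&\bZ_*'&\beta&H_*+H'\\
3&\bZ'&\alpha&H_*+H_*'
\end{array} \label{Kj}
\end{equation}
In all three cases
\begin{equation}
S+H+\hat H=2(H+H_*),\qquad H_*\leq S,\qquad |H-\hat H|\leq S. \label{S}
\end{equation}
By the symmetries, $K_{\ab3}$ is symmetric, and $K_{\beta\alpha j}$ is the adjoint of $K_{\ab j}$ for $j=1,2$.

We assume throughout that $\nu_\alpha<\infty$ a.e., so that the splitting of $\mathcal{L}$ has a meaning. By \eqref{S} and the Cauchy--Schwarz inequality, the integrals \eqref{Kj} then converge absolutely on the domain of $\nu^{1/2}$, which is dense. We call $K$, or one of its terms, compact if its form extends to the form of a compact operator. If $K$ is compact, then it is self-adjoint, and $\mathcal{L}$ is self-adjoint on the domain of $\nu$.

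\section{Main Results\label{S3}}

We state the general criterion first, then its explicit forms, and finally the results related to the Fredholm property.

For $\bn\in\mathbb{Z}^3$ let $\cQ_\bn=\bn+[-1/2,1/2)^3$. Let $P$ be the orthogonal projection that averages in $\bx$ over each of these cubes, for fixed $I$. Define operators $T_{\ab j}(\bn)$ from $L^2(\lambda_{\ha})$ to $L^2(\lambda_\alpha)$ by
\begin{equation}
(u,T_{\ab j}(\bn)v)=\int B_\ab\,\one_{S\leq1}\one_{\bx\in\cQ_\bn}\,u(I)v(\hat I)\,dA. \label{T}
\end{equation}
Compactness of $PK_{\ab j}P$ or $T_{\ab j}(\bn)$ is understood to include convergence of the defining integrals.

\begin{definition}
Let $\mathcal{D}_t$ multiply all velocities by $\sqrt t$ and all internal energies by $t$. A kernel $B$ is tempered if there are constants $C$ and $N$ such that $B\circ\mathcal{D}_t\leq Ct^NB$ a.e., for every $t\geq1$.
\end{definition}

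No regularity is required. Any kernel comparable to a finite sum of nonnegative homogeneous kernels is tempered. This includes the majorants used in \cite{Be23,Be24,BST}.

\begin{theorem}\label{Thm1}
Let $\alpha,\beta\in\{1,\dots,s\}$ and $j\in\{1,2,3\}$.

(a) For any collision kernel, $K_{\ab j}$ is compact if and only if $PK_{\ab j}P$ is compact.

(b) If $B_\ab$ is tempered, then $K_{\ab j}$ is compact if and only if every $T_{\ab j}(\bn)$ is compact and $\|T_{\ab j}(\bn)\|\to0$ as $|\bn|\to\infty$.

(c) If $K_{\ab j}$ is compact, it remains so when $B_\ab$ is replaced by a smaller kernel. If all loss terms are compact, then $K$ is compact if and only if all gain terms are compact.
\end{theorem}

Theorem \ref{Thm1} is proved in Section \ref{S4}. Next consider the kernels
\begin{equation}
B^0_\ab=E^{\zeta/2}\,b(\cos\theta)\left(1+\Psi^{-a}\right), \label{B0}
\end{equation}
where $\zeta\in\mathbb{R}$, $0\leq a<3$, $b\geq0$, and $0<\int_{\mathbb{S}^2}b\,d\bo<\infty$. The data $\zeta$, $a$, and $b$ may depend on the unordered pair $\{\alpha,\beta\}$. Put
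\[
\kappa_\ab=\delta_\beta+\min\{\delta_\alpha/2,1\},
\]
and define $\kappa^*_\ab=\kappa^*_{\beta\alpha}$ by
\[
\kappa^*_\ab=\begin{cases}
D/2+\min\{D/4,1\}&\text{if }m_\alpha=m_\beta\text{ and }\delta_\alpha\delta_\beta>0,\\
3D/4&\text{if }m_\alpha=m_\beta\text{ and }\delta_\alpha\delta_\beta=0,\\
D/2+\min\{(\delta_\alpha+2)/4,1\}&\text{if }m_\alpha<m_\beta\text{ and }\delta_\beta>0,\\
\infty&\text{if }m_\alpha<m_\beta\text{ and }\delta_\beta=0.
\end{cases}
\]

\begin{theorem}\label{Thm2}
Assume that $B_\ab\asymp B^0_\ab$ for all $\alpha,\beta$. Then $K$ is compact on $\mathfrak{h}$ if and only if, for every ordered pair $(\alpha,\beta)$,
\begin{align}
&\zeta-2a>-3-\delta_\beta, \tag{C1}\label{C1}\\
&\zeta<3+\delta_\beta\quad\text{if }\delta_\alpha>0, \tag{C2}\label{C2}\\
&\int_{\theta\leq t}b\,d\bo=o\big(t^{\zeta-\kappa_\ab}\big)\quad\text{as }t\to0, \tag{C3}\label{C3}\\
&\int_{\pi-\theta\leq t}b\,d\bo=o\big(t^{\zeta-\kappa^*_\ab}\big)\quad\text{as }t\to0,\quad\text{if }\kappa^*_\ab<\infty. \tag{C4}\label{C4}
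\end{align}
For the sufficiency, only the upper bounds $B_\ab\leq CB^0_\ab$ are needed.
\end{theorem}

The proof is given in Section \ref{S5}.

\begin{corollary}\label{Cor1}
Under the assumption of Theorem \ref{Thm2}, the following hold.

(i) If all $b=1$, then $K$ is compact if and only if, for all $(\alpha,\beta)$,
\[
2a-3-\delta_\beta<\zeta<2+\delta_\beta+\min\{\delta_\alpha/2,1\}.
\]

(ii) $K$ is compact for every choice of the integrable factors $b$ if and only if, for all $(\alpha,\beta)$,
\[
2a-3-\delta_\beta<\zeta\leq\delta_\beta+\min\{\delta_\alpha/2,1\}.
\]
In both cases the sufficiency requires only $B_\ab\leq CB^0_\ab$.
\end{corollary}

\begin{proof}
The definitions give $\kappa_\ab\leq\delta_\beta+1$ and $\kappa^*_\ab\geq(\kappa_\ab+\kappa_{\beta\alpha})/2$. If $b=1$, the integrals in \eqref{C3} and \eqref{C4} are comparable to $t^2$. So \eqref{C3} reads $\zeta<2+\kappa_\ab$, and these inequalities imply \eqref{C2} and \eqref{C4}. For a general $b$ the integrals are $o(1)$, so the inequalities $\zeta\leq\kappa_\ab$ imply \eqref{C2}--\eqref{C4}. If $\varepsilon=\zeta-\kappa_\ab>0$, then the integrable function $b=(\sin\theta)^{\varepsilon-2}$ violates \eqref{C3}.
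\end{proof}

\begin{remark}
The hypothesis \eqref{old} of \cite{Be24} is the case $\zeta=1$, $a=1-\gamma/2$ of (i). That of \cite{Be23} is the case $s=1$, $\delta\geq2$, $\zeta=2$, $a=1-\gamma/2$. For a single gas with $B=E^{\zeta/2}$ and any $\delta\geq0$, the exact range is
\[
-3-\delta<\zeta<\min\{2+3\delta/2,\;3+\delta\}.
\]
\end{remark}

For monatomic mixtures no product structure is needed.

\begin{theorem}\label{Thm3}
Assume that all species are monatomic and all kernels $B_\ab(|\bg|,\cos\theta)$ are tempered. Then $K$ is compact if and only if
\[
\lim_{\rho\to\infty}\int_{\rho-1}^{\rho+1}\int_{\theta\leq1/\rho}B_\ab(x,\cos\theta)\,d\bo\,dx=0
\]
for all $\alpha,\beta$, and the same holds with the region $\pi-\theta\leq1/\rho$ whenever $m_\alpha=m_\beta$.
\end{theorem}

This is also proved in Section \ref{S5}. Finally, assume only that
\begin{equation}
B_\ab\leq E^{\zeta_\ab/2}\,b_\ab(\theta,r,R),\quad b_\ab\in L^1(\varpi),\quad \int B_\ab\,d\varpi_E\geq cE^{\zeta_\ab/2}, \label{weak}
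\end{equation}
where $\zeta_\ab=\zeta_{\beta\alpha}>-3-\min\{\delta_\alpha,\delta_\beta\}$. There is no upper restriction on the exponents. Put $\zeta_\alpha=\max_\beta\zeta_\ab$.

\begin{theorem}\label{Thm4}
Under assumption \eqref{weak}, $\nu_\alpha\asymp(1+|\bx|+\sqrt I)^{\zeta_\alpha}$, and $\nu^{-p}K\nu^{p-1}$ is compact on $\mathfrak{h}$ for every $p\in[0,1]$.
\end{theorem}

The proof is given in Section \ref{S6}. For the kernels studied in \cite{Be23,Be24,DL}, such bounds on $\nu$ are found in those papers.

\begin{corollary}\label{Cor2}
Under assumption \eqref{weak}, $\mathcal{L}$ is self-adjoint on $\{h\in\mathfrak{h}:\nu h\in\mathfrak{h}\}$, and its essential spectrum is the union of the essential ranges of the $\nu_\alpha$. It is a Fredholm operator if and only if $\zeta_\alpha\geq0$ for all $\alpha$. In that case $(h,\mathcal{L}h)\geq c\,(h,\nu h)$ for all $h$ in the domain that are orthogonal to $\ker\mathcal{L}$.
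\end{corollary}

\begin{proof}
By Theorem \ref{Thm4} with $p=0$, the operator $K(1+\nu)^{-1}$ is compact. A symmetric relatively compact perturbation preserves self-adjointness, the domain, and the essential spectrum \cite[Section XIII.4]{RS}. This gives the first two claims. The third follows from the bounds on $\nu$, since $\mathcal{L}$ is Fredholm exactly when $0$ lies outside its essential spectrum.

In that case $(h,\mathcal{L}h)\geq c\|h\|^2$ for $h\perp\ker\mathcal{L}$. Since $U=\nu^{-1/2}K\nu^{-1/2}$ is compact, $\|U-\one_{\nu\leq k}U\one_{\nu\leq k}\|\leq1/2$ for some $k$. Hence $(h,Kh)\leq(h,\nu h)/2+k\|U\|\|h\|^2$, and so $(h,\nu h)\leq2(h,\mathcal{L}h)+C\|h\|^2\leq C(h,\mathcal{L}h)$.
\end{proof}

\section{Compactness\label{S4}}

In this section we prove Theorem \ref{Thm1}. Fix $\alpha$, $\beta$, and $j$, and write $B=B_\ab$. For a finite measurable $F=F(\bG,y)\geq0$, define $\cK[F]$ by
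\[
(\phi,\cK[F]\psi)=\int F\,\phi(\bZ)\psi(\hat{\bZ})\,dA,
\]
so that $K_{\ab j}=\cK[Be^{-S/2}]$. Let $T_\bn[F]$ be given by \eqref{T} with $F$ in place of $B_\ab$. The norms of these operators, possibly infinite, can be computed with nonnegative test functions. We write $U\preceq V$ if $(\phi,U\psi)\leq(\phi,V\psi)$ for all $\phi,\psi\geq0$.

Put $q=m_\alpha/m_{\ha}$. Then
\begin{equation}
|\hat{\bx}-q\bx|\leq C\qquad\text{if }S\leq1. \label{range}
\end{equation}
For $j=2,3$ this follows from conservation of momentum, and for $j=1$ both velocities are bounded. Consequently,
\begin{equation}
T_\bn[F]=J_\bn^*\,\cK[F\one_{S\leq1}]\,\hat J_\bn, \label{JKJ}
\end{equation}
where $J_\bn u=\one_{\bx\in\cQ_\bn}u(I)$ and $\hat J_\bn v=\one_{|\hat{\bx}-q\bn|\leq C}\,v(\hat I)$ are bounded uniformly in $\bn$.

The first lemma is a standard fact about positive operators, cf.\ \cite{DF}.

\begin{lemma}\label{L1}
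Let $0\preceq U_k\preceq U$ be operators between $L^2$-spaces of $\sigma$-finite measures, with $U$ compact. If $(\phi,U_k\psi)\to0$ for all $\phi,\psi\geq0$, then $\|U_k\|\to0$.
\end{lemma}

\begin{proof}
Fix strictly positive $\phi_0,\psi_0\in L^2$. For $\phi,\psi\geq0$ in the unit balls, put $\phi^L=\phi\one_{\phi>L\phi_0}$ and $\psi^L=\psi\one_{\psi>L\psi_0}$. Then $(\phi^L,\phi_0)\leq1/L$ and $(\psi^L,\psi_0)\leq1/L$. A bounded sequence of nonnegative functions whose inner products with $\phi_0$ tend to zero converges weakly to zero, because the functions bounded by a multiple of $\phi_0$ are dense. The same holds for $\psi_0$. Since $U$ is compact,
\[
\varepsilon_L:=\sup_\phi\|U^*\phi^L\|+\sup_\psi\|U\psi^L\|\to0\qquad\text{as }L\to\infty.
\]
Now $(\phi,U_k\psi)\leq L^2(\phi_0,U_k\psi_0)+\varepsilon_L$. Let first $k\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{L2}
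(i) There are increasing sets $\Omega_k$ in the space of the variable $y$, exhausting it up to a null set, such that $\cK[F]$ is Hilbert--Schmidt whenever $F\leq Ce^{-S/2}\one_{\Omega_k}$.

(ii) If $\cK[F]\preceq U$ for a compact operator $U$, then $\cK[F]$ is compact.
\end{lemma}

\begin{proof}
(i) The triple $\Pi(y)=(\hat{\bx}-\bx,I,\hat I)$ does not depend on $\bG$. We claim that the image of the finite measure $e^{-E}d\tau$ under $\Pi$ is absolutely continuous with respect to the product of Lebesgue measure, $\lambda_\alpha$, and $\lambda_{\ha}$. For $j=1$ this is clear from \eqref{tau1}.

For $j=2,3$ we use \eqref{tau2}. Given $E$, the variables $I$ and $\hat I$ are independent, and their laws are absolutely continuous with respect to $\lambda_\alpha$ and $\lambda_{\ha}$. Given $E$ and all internal energies, $\hat{\bx}-\bx$ is a combination of $\bg$ and $\bg'$ with nonzero coefficients. It is therefore a sum of two independent vectors, uniformly distributed on spheres. Such a sum has a density, since its law is rotation invariant and its squared length is uniform on an interval. This proves the claim.

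Let $\varrho$ be the density of the image measure, and put $\Omega_k=\{E\leq k,\ \varrho(\Pi(y))\leq k\}$. On $\Omega_k$ the four velocities differ by at most $C_k$. Thus $\cK[F]$ has an integral kernel bounded by
\[
C_k\,e^{-c|\bx|^2}\one_{|\hat{\bx}-\bx|\leq C_k}\one_{I\leq k}\one_{\hat I\leq k},
\]
which is square integrable.

(ii) Let $F_k=F\one_{\Omega_k}\one_{F\leq ke^{-S/2}}$. Then $\cK[F_k]$ is compact by (i), and $\|\cK[F-F_k]\|\to0$ by dominated convergence and Lemma \ref{L1}.
\end{proof}

Galilean invariance enters through the next lemma.

\begin{lemma}\label{L3}
There is a constant $C$, depending only on the masses, such that for every $F=F(y)\geq0$ independent of $\bG$,
\begin{align}
\|\cK[Fe^{-S/2}]\|&\leq C\,\|P\cK[Fe^{-S/2}]P\|, \label{av1}\\
\|\cK[F\one_{S\leq1/4}]\|&\leq C\sup_\bn\|T_\bn[F]\|. \label{av2}
\end{align}
\end{lemma}

\begin{proof}
Fix $y$. Each of the four velocities is then $\bG$ plus a constant, so
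\[
S(\bG)=\frac{m_0}{2}|\bG-\bG_0(y)|^2+S_0(y),\qquad S_0\geq0,
\]
where $m_0$ is the sum of the two masses occurring in $S$. Let $\varepsilon=\min\{1/2,(2m_0)^{-1/2}\}$. Let $(w,\tilde w)$ be either $(e^{-S/2},e^{-S/2})$ or $(\one_{S\leq1/4},\one_{S\leq1})$. In both cases
\begin{equation}
w(\bG)\leq C\int_{|\bz|\leq\varepsilon}\tilde w(\bG-\bz)\,d\bz. \label{sub}
\end{equation}
In the first case this follows from $S(\bG+\bz)+S(\bG-\bz)=2S(\bG)+m_0|\bz|^2$ and convexity of the exponential. In the second case, a shift by $\bz$ changes $\sqrt S$ by at most $1/2$.

For $\phi\geq0$, let $u_\bn(I)$ be the norm of $\phi(\cdot,I)$ in $L^2(\bn+[-1,1]^3)$, and put $\phi^\sharp(\bx,I)=u_\bn(I)$ for $\bx\in\cQ_\bn$. Then $P\phi^\sharp=\phi^\sharp$ and $\|\phi^\sharp\|^2=\sum_\bn\|u_\bn\|^2=8\|\phi\|^2$. Define $\psi^\sharp$ in the same way for $\psi\geq0$. By \eqref{sub}, a translation of $\bG$, and the Cauchy--Schwarz inequality in $\bz$,
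\begin{align*}
\int w\,\phi(\bZ)\psi(\hat{\bZ})\,d\bG
&\leq C\int\tilde w\int_{|\bz|\leq\varepsilon}\phi(\bx+\bz,I)\psi(\hat{\bx}+\bz,\hat I)\,d\bz\,d\bG\\
&\leq C\int\tilde w\,\phi^\sharp(\bZ)\psi^\sharp(\hat{\bZ})\,d\bG.
\end{align*}
Integration against $F\,d\tau$ gives $(\phi,\cK[Fw]\psi)\leq C(\phi^\sharp,\cK[F\tilde w]\psi^\sharp)$. In the first case this proves \eqref{av1}.

In the second case, let $v_\bn(\hat I)$ be the $L^2$-norm of $\psi(\cdot,\hat I)$ over a ball with center $q\bn$ and a sufficiently large fixed radius. By \eqref{range}, $\psi^\sharp(\hat{\bZ})\leq v_\bn(\hat I)$ when $\bx\in\cQ_\bn$ and $S\leq1$. Therefore
\[
(\phi^\sharp,\cK[F\one_{S\leq1}]\psi^\sharp)\leq\sum_\bn(u_\bn,T_\bn[F]v_\bn).
\]
The balls have bounded overlap, so $\sum_\bn\|v_\bn\|^2\leq C\|\psi\|^2$, and \eqref{av2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Put $B_k=B\one_{\Omega_k}\one_{B\leq k}$. These functions do not depend on $\bG$, and they increase to $B$ a.e.

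(a) The necessity is obvious. If $PK_{\ab j}P$ is compact, Lemma \ref{L1} gives $\|P\cK[(B-B_k)e^{-S/2}]P\|\to0$. By \eqref{av1}, $K_{\ab j}$ is the norm limit of the Hilbert--Schmidt operators $\cK[B_ke^{-S/2}]$.

(b) If $K_{\ab j}$ is compact, then so is $\cK[B\one_{S\leq1}]$, by Lemma \ref{L2}. By \eqref{JKJ} each $T_\bn[B]$ is compact. Their norms tend to zero because $J_\bn^*\to0$ strongly.

Conversely, assume these two properties. By Lemma \ref{L1}, $\|T_\bn[B-B_k]\|\to0$ as $k\to\infty$, for each $\bn$. The convergence is uniform in $\bn$, since $\|T_\bn[B-B_k]\|\leq\|T_\bn[B]\|$. By \eqref{av2} and Lemma \ref{L2}(i), $\cK[B\one_{S\leq1/4}]$ is compact.

The measures $dA$ and $d\bZ$ are homogeneous under $\mathcal{D}_t$, and $S\circ\mathcal{D}_t=tS$. Hence, up to unitary dilations on both sides, $\cK[B\one_{S\leq t/4}]$ equals a fixed power of $t$ times $\cK[(B\circ\mathcal{D}_t)\one_{S\leq1/4}]$. As $B$ is tempered, Lemma \ref{L2}(ii) shows that $\cK[B\one_{S\leq k}]$ is compact for every $k\geq1$, with a norm growing at most polynomially in $k$. The series of compact operators $\sum_{k\geq1}\cK[Be^{-S/4}\one_{k-1\leq S<k}]$ therefore converges in norm. We conclude that
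\begin{equation}
\cK[Be^{-S/4}]\quad\text{is compact}, \label{quarter}
\end{equation}
and so is the smaller operator $K_{\ab j}$.

(c) The first claim follows from Lemma \ref{L2}(ii). If all terms are compact, so is $K$. If $K$ and the loss terms are compact, then the sum of the gain terms in each block of \eqref{dec} is compact. This sum dominates a positive multiple of each of its terms, and Lemma \ref{L2}(ii) applies again.
\end{proof}

\section{Explicit conditions\label{S5}}

In this section we prove Theorems \ref{Thm2} and \ref{Thm3}. We need a form of Schur's test and a description of the operators $T_\bn[B]$.

For $F=F(y)\geq0$ put
\[
\Sigma[F]=\operatorname*{ess\,sup}_{\bZ}\int Fe^{-H_*/4}\,d\varpi_E\,d\bZ_* .
\]
One of the two symmetries of $dA$, or their composition, exchanges $\bZ$ and $\hat{\bZ}$ and preserves $S$. Let $F^\dagger$ be the image of $F$ under this map. It is associated with the pair $(\beta,\alpha)$ if $j=1,2$, and with $(\alpha,\beta)$ if $j=3$. Since $S\geq H_*$, the Cauchy--Schwarz inequality gives
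\begin{equation}
\|\cK[Fe^{-S/4}]\|^2\leq\Sigma[F]\,\Sigma[F^\dagger]. \label{schur}
\end{equation}
We will also use the variable $W=E-I=\mu|\bg|^2/2+I_*$. By homogeneity, for $a<3$ and $f\geq0$,
\begin{equation}
\int f(W)\,|\bg|^{-a}\,d\bg\,d\lambda_\beta(I_*)=c\int_0^\infty f(W)\,W^{(3+\delta_\beta-a)/2-1}\,dW. \label{W}
\end{equation}

Now let $j\in\{2,3\}$. Denote by $(\check{\bx},\check I)$ the post-collisional state other than $\hat{\bZ}$, and by $\check\alpha$ its species. Put $\hat{\bg}=\hat{\bx}-\check{\bx}$, and let $\hat\theta$ be the angle between $\bg$ and $\hat{\bg}$. Thus $(\hat{\bg},\hat\theta)=(\bg',\theta)$ for $j=3$, and $(\hat{\bg},\hat\theta)=(-\bg',\pi-\theta)$ for $j=2$. We have
\[
\bx=\bx_*+\bg,\qquad \check{\bx}=\bx_*-\frac{m_{\ha}}{m_\alpha+m_\beta}(\hat{\bg}-q\bg).
\]
For fixed $y$, integration in $\bG$ is integration in $\bx_*$. Hence there are constants $0<\ell_0<\ell_1$ such that, for all $\bn$,
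\begin{equation}
c\,\one_{Y_\bn(\ell_0)}\leq\int\one_{S\leq1}\one_{\bx\in\cQ_\bn}\,d\bG\leq C\,\one_{Y_\bn(\ell_1)}, \label{Y}
\end{equation}
where
\[
Y_\bn(\ell)=\left\{y:\ |\bg-\bn|\leq\ell,\ |\hat{\bg}-q\bg|\leq\ell,\ I_*\leq\ell,\ \check I\leq\ell\right\}.
\]
For the lower bound, restrict the integral to $|\bx_*|\leq\ell_0$, with $\ell_0$ small.

\begin{lemma}\label{L4}
Let $j\in\{2,3\}$, $\rho=|\bn|$, and $\chi=\mu(1-q^2)/2$. Put
\[
t^\ell_\bn(I,\hat I)=\frac{\rho\,\one_{|\hat I-I-\chi\rho^2|\leq\ell\rho}}{(\rho^2+I)^{(1+D)/2}}
\int_{\substack{|\bg-\bn|\leq\ell,\ \hat\theta\leq\ell/\rho\\ I_*\leq\ell,\ \check I\leq\ell}}B\,d\bg\,d\bo\,d\lambda_\beta(I_*)\,d\lambda_{\check\alpha}(\check I).
\]
There are constants $\ell_\pm>0$ such that, for large $\rho$, the kernel of $T_\bn[B]$ with respect to $d\lambda_\alpha(I)\,d\lambda_{\ha}(\hat I)$ lies between $c\,t_\bn^{\ell_-}$ and $C\,t_\bn^{\ell_+}$. In these expressions $\Psi\asymp\rho^2$ and $E\asymp\rho^2+I$.
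\end{lemma}

\begin{proof}
Let $Y'_\bn(\ell)$ be defined by the five inequalities appearing in $t^\ell_\bn$. Conservation of energy and the law of cosines give
\begin{align*}
\hat I-I-\chi\rho^2&=\chi(|\bg|^2-\rho^2)+\frac{\mu}{2}\left(q^2|\bg|^2-|\hat{\bg}|^2\right)+I_*-\check I,\\
|\hat{\bg}-q\bg|^2&=(|\hat{\bg}|-q|\bg|)^2+4q|\bg||\hat{\bg}|\sin^2(\hat\theta/2).
\end{align*}
For fixed $\ell$ and large $\rho$ it follows that $Y_\bn(\ell)\subset Y'_\bn(C\ell)$ and $Y'_\bn(\ell)\subset Y_\bn(C\ell)$, where $C$ depends only on the masses. Moreover, the five inequalities force the value of $|\hat{\bg}|^2$ determined by conservation of energy to be comparable to $\rho^2$. In particular the indicator in \eqref{tau3} equals one. The lemma now follows from \eqref{Y} and \eqref{tau3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The kernel $B^0=B^0_\ab$ is tempered. In Steps I--III we examine the criterion of Theorem \ref{Thm1}(b) for this kernel and one pair of species. When a condition is assumed there, it is assumed for both orders of the pair. For $j=2$ we may suppose that $m_\alpha\leq m_\beta$, by taking adjoints. Then $\chi\geq0$. Put
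\[
\bar\delta=\frac{\delta_\alpha+\delta_{\ha}}{2},\qquad \eta=\zeta-3-D+\bar\delta .
\]
Thus $\eta=\zeta-3-\delta_\beta$ for $j=3$, and $\eta=\zeta-3-D/2$ for $j=2$. If $\alpha$ and $\ha$ are both polyatomic, \eqref{C2} implies $\eta<0$.

\medskip
\textbf{I. Bounded energies.} \emph{Under \eqref{C1}, $T_\bn[B^0\one_{E\leq N}]$ is compact for all $\bn$, $N$, and $j\in\{1,2,3\}$.}

We have $\Psi=c|\bg|\sqrt{RE}$ and $W\leq E$. So, for $E\leq N$,
\[
B^0\leq\Gamma:=C_N\,b(\cos\theta)\,R^{-a/2}\,|\bg|^{-a}\,W^{\min\{\zeta-a,0\}/2}.
\]
As a function of $(\bg,I_*,\theta,R)$, this bound does not involve $I$. It is integrable over $\{W\leq N\}$ with respect to $d\varpi\,d\bg\,d\lambda_\beta$, by $a<3$, \eqref{W}, and \eqref{C1}. Let
\[
F_L=B^0\one_{E\leq N}\left(1-\one_{B^0\leq L}\one_{E\geq1/L}\right).
\]
Then
\[
\Sigma[F_L]\leq\int_{W\leq N}\Gamma\left(\one_{\Gamma>L}+\one_{W<1/L}\right)d\varpi\,d\bg\,d\lambda_\beta\to0\qquad\text{as }L\to\infty.
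\]
The function $F_L^\dagger$ has the same form, so $\|T_\bn[F_L]\|\to0$ by \eqref{JKJ} and \eqref{schur}. The remainder $B^0\one_{E\leq N}-F_L$ is at most $L\one_{1/L\leq E\leq N}$. By \eqref{tau3}, the corresponding operator $T_\bn$ has a bounded kernel supported in $[0,N]^2$, and is therefore Hilbert--Schmidt. This proves the claim.

For $j=1$ we have $S=H+H_*\geq E$. Hence $T_\bn[B^0]=T_\bn[B^0\one_{E\leq1}]$, and this operator vanishes for large $|\bn|$. So \eqref{C1} alone makes the loss term compact.

\medskip
\textbf{II. Large internal energies.} \emph{Under \eqref{C1} and \eqref{C2}, every $T_\bn[B^0]$ with $j\in\{2,3\}$ is compact. Conversely, compactness of $T_{\mathbf 0}[B^0]$ for $j=3$ implies \eqref{C2} for $(\alpha,\beta)$.}

Fix $\bn$. On $Y_\bn(\ell_1)$ the variables $\bg$, $\hat{\bg}$, $I_*$, $\check I$ are bounded, and so is
\[
\Delta:=\hat I-I=\frac{\mu}{2}\left(|\bg|^2-|\hat{\bg}|^2\right)+I_*-\check I .
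\]
If $\alpha$ or $\ha$ is monatomic, then $E$ is bounded on this set, and Step I applies. Otherwise $I\asymp\hat I\asymp E$ for large $E$, and we integrate the delta function in \eqref{pE} with respect to $\hat I$. Write $\tilde u=I^{\delta_\alpha/4-1/2}u$ and $\tilde v=\hat I^{\delta_{\ha}/4-1/2}v$, for $u,v\geq0$. The Lebesgue $L^2$-norms of $\tilde u$ and $\tilde v$ are $\|u\|$ and $\|v\|$. For large $E$,
\begin{equation}
B^0u(I)v(\hat I)\,d\tau\asymp I^{\eta/2}\,\tilde u(I)\tilde v(I+\Delta)\,dI\;b\,(1+\Psi^{-a})\,d\bg\,d\hat{\bg}\,d\lambda_\beta\,d\lambda_{\check\alpha}. \label{largeI}
\end{equation}
Since $a<3$, the function $b\,(1+\Psi^{-a})$ is locally integrable in $(\bg,\hat{\bg})$. By \eqref{Y} and the Cauchy--Schwarz inequality in $I$, we get $\|T_\bn[B^0\one_{E>N}]\|\leq C_\bn N^{\eta/2}$ for large $N$. Together with Step I, this proves compactness.

For the converse, let $\delta_\alpha>0$, $j=3$, $\bn=\mathbf 0$, and $u_N=\one_{[N,N+3]}$. Restrict $|\bg|$, $|\hat{\bg}|$, $I_*$, and $\check I$ to be less than a constant so small that $y\in Y_{\mathbf 0}(\ell_0)$ and $|\Delta|\leq1$. Then \eqref{Y} and \eqref{largeI} give
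\[
(u_N,T_{\mathbf 0}[B^0]u_N)\geq cN^{\eta/2}\|u_N\|^2 .
\]
As $u_N/\|u_N\|\to0$ weakly, compactness forces $\eta<0$.

\medskip
\textbf{III. Large velocities.} \emph{Assume \eqref{C2}. Then $\|T_\bn[B^0]\|\to0$ is equivalent to \eqref{C3} for $j=3$, and to \eqref{C4} for $j=2$.}

Put $\mathfrak b(t)=\int_{\hat\theta\leq t}b\,d\bo$. For fixed $\ell$ and large $\rho$, the function $t^\ell_\bn$ of Lemma \ref{L4} is comparable to $\mathfrak b(\ell/\rho)$ times
\begin{equation}
\rho\,(\rho^2+I)^{(\zeta-1-D)/2}\,\one_{|\hat I-I-\chi\rho^2|\leq\ell\rho}. \label{band}
\end{equation}
If $\chi>0$ and $\delta_{\ha}=0$, this vanishes for large $\rho$. That is the case $\kappa^*_\ab=\infty$.

In the other cases, let $X=[0,\infty)$ if $\alpha$ and $\ha$ are both polyatomic, and $X=\{0\}$ otherwise. We claim that the operator with kernel \eqref{band} has a norm comparable to $\sup_{x\in X}\Phi(x)$, where
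\[
\Phi(x)=\rho^2(\rho^2+x)^{(\zeta-1-D)/2}(x+\rho)^{\delta_\alpha/4-1/2}(x+\chi\rho^2+\rho)^{\delta_{\ha}/4-1/2}.
\]
Indeed, for $x$ in the support of $\lambda_\alpha$ and any fixed $\ell'>0$,
\[
\lambda_\alpha([x,x+\ell'\rho])\asymp\lambda_\alpha(\{|I-x|\leq\ell'\rho\})\asymp\rho\,(x+\rho)^{\delta_\alpha/2-1}.
\]
This also holds when $\delta_\alpha=0$ and $x=0$, and likewise for $\ha$. Testing with the indicators of $[x,x+\ell\rho]$ and of its translate by $\chi\rho^2$ gives the lower bound. For the upper bound, cover the support of \eqref{band}, up to a null set, by the rectangles
\[
\{|I-x|\leq C\rho\}\times\{|\hat I-x-\chi\rho^2|\leq C\rho\},\qquad x\in X\cap\rho\mathbb{Z}.
\]
The restriction of the kernel to such a rectangle has Hilbert--Schmidt norm at most $C\Phi(x)$. The sides of the rectangles have bounded overlap in each variable, which proves the claim.

Next,
\[
\Phi(\rho^2)\asymp\rho^{\zeta-D+\bar\delta-1},\qquad
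\Phi(0)\asymp\begin{cases}\rho^{\zeta-D+\bar\delta/2}&\text{if }\chi=0,\\ \rho^{\zeta-D/2-(\delta_\alpha+2)/4}&\text{if }\chi>0.\end{cases}
\]
Suppose that $X=[0,\infty)$. For $x\geq\rho^2$ we have $\Phi(x)\asymp\rho^2x^{\eta/2}$, with $\eta<0$. For $x\leq\rho^2$, $\Phi(x)$ is comparable to a power of $\rho$ times a power of $x+\rho$. Hence $\sup_X\Phi\asymp\max\{\Phi(0),\Phi(\rho^2)\}$.

Now insert $\bar\delta=\delta_\alpha$ for $j=3$ and $\bar\delta=D/2$ for $j=2$. For both choices of $X$ we find $\sup_X\Phi\asymp\rho^{\zeta-\kappa}$, with $\kappa=\kappa_\ab$ for $j=3$ and $\kappa=\kappa^*_\ab$ for $j=2$. Thus
\[
c\,\mathfrak b(\ell_-/\rho)\,\rho^{\zeta-\kappa}\leq\|T_\bn[B^0]\|\leq C\,\mathfrak b(\ell_+/\rho)\,\rho^{\zeta-\kappa}.
\]
Since $\mathfrak b$ is monotone and $\rho$ takes all positive integer values, the norms tend to zero if and only if $\mathfrak b(t)=o(t^{\zeta-\kappa})$.

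Steps I--III and Theorem \ref{Thm1}(b),(c) prove the sufficiency, for all kernels $B_\ab\leq CB^0_\ab$.

\medskip
\textbf{IV. Necessity.} Assume that $B_\ab\asymp B^0_\ab$ and that $K$ is compact. We first prove \eqref{C1}. Here a cancellation between gain and loss terms has to be excluded.

Suppose that $\sigma:=(\zeta-2a+3+\delta_\beta)/2\leq0$ for a pair $(\alpha,\beta)$. We have
\begin{equation}
e^{-E}\int B_\ab\,d\varpi_E\leq C|\bg|^{-a}E^{(\zeta-a)/2}, \label{rate}
\end{equation}
and the two sides are comparable for $E\leq1$. If $\alpha$ were monatomic, then $E=W$, and \eqref{W} would give $\nu_\alpha\equiv\infty$. So $\delta_\alpha>0$. For $L\geq8$ and $0<\varepsilon\leq1/L$, consider the functions
\[
\phi=e^{-H/2}\one_{\varepsilon\leq I\leq2\varepsilon},\qquad \psi=e^{-H/2}\one_{I\leq L\varepsilon}
\]
in $\mathfrak{h}_\alpha$. For fixed $L$ and $\varepsilon\to0$, we have $\|\phi\|\|\psi\|\asymp\varepsilon^{\delta_\alpha/2}$, and $\phi/\|\phi\|\to0$ weakly. Therefore
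\begin{equation}
(\phi,U\psi)=o(\varepsilon^{\delta_\alpha/2})\qquad\text{for every compact }U. \label{small}
\end{equation}

For the terms with $\ha=\alpha$, the identity in \eqref{S} and integration in $\bG$ give
\[
(\phi,K_{\ab j}\psi)=c\int B_\ab\,e^{-E}\one_{\varepsilon\leq I\leq2\varepsilon}\one_{\hat I\leq L\varepsilon}\,d\tau,
\]
with $c$ independent of $j$. Let $\Theta$ be the contribution of the region $E\leq L\varepsilon$. It is finite, and it is independent of $j$, since $\hat I\leq E$. Restricting to $\varepsilon\leq W\leq L\varepsilon/2$, where $E\asymp W$, we obtain from \eqref{W}
\begin{equation}
\Theta\geq c\,\varepsilon^{\delta_\alpha/2+\sigma}\int_1^{L/2}x^{\sigma-1}dx, \label{Theta}
\end{equation}
with $c$ independent of $L$ and $\varepsilon$.

First let $\beta=\alpha$. By \eqref{rate} and scaling, the contribution of the region $E>L\varepsilon$ to the loss term is at most
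\[
C\varepsilon^{\delta_\alpha/2}\int_{W\geq L\varepsilon/2,\ I_*\leq L\varepsilon}|\bg|^{-a}W^{(\zeta-a)/2}\,d\bg\,d\lambda_\alpha(I_*)=C\varepsilon^{\delta_\alpha/2}(L\varepsilon)^\sigma .
\]
The integral converges because $a<3$ and $\zeta-2a\leq-3-\delta_\alpha<-3$. So the loss integral is finite. Truncating $\phi$ and $\psi$ to $\{\nu_\alpha\leq k\}$ and using monotone convergence, we see that $(\phi,K\psi)$ may be computed from \eqref{dec} and \eqref{Kj}. Dropping nonnegative terms, we get
\begin{align*}
(\phi,K\psi)&\geq c_\alpha\left(2\Theta-\Theta-C\varepsilon^{\delta_\alpha/2}(L\varepsilon)^\sigma\right)\\
&\geq\varepsilon^{\delta_\alpha/2+\sigma}\Big(c\int_1^{L/2}x^{\sigma-1}dx-CL^\sigma\Big).
\end{align*}
The last bracket is positive for large $L$, both when $\sigma=0$ and when $\sigma<0$. This contradicts \eqref{small}.

Hence \eqref{C1} holds for all pairs $(\alpha,\alpha)$, and $K_{\alpha\alpha1}$ is compact by Step I. The diagonal blocks of \eqref{dec} and Lemma \ref{L2}(ii) then show that every $K_{\ab3}$ is compact. Since $(\phi,K_{\ab3}\psi)\geq\Theta$, the bounds \eqref{small} and \eqref{Theta} exclude $\sigma\leq0$ for $\beta\neq\alpha$ as well.

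Thus \eqref{C1} holds for all pairs, and all loss terms are compact. By Theorem \ref{Thm1}(c), so are all gain terms, also for the kernels $B^0_\ab$. Theorem \ref{Thm1}(b) now gives \eqref{C2} by Step II, and then \eqref{C3} and \eqref{C4} by Step III.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Since $\nu_\alpha<\infty$ a.e., the kernels are locally integrable in $(\bg,\bo)$. So every $T_\bn[B]$ is a finite number. It vanishes for large $|\bn|$ if $j=1$, and, by Lemma \ref{L4}, also if $j=2$ and $m_\alpha\neq m_\beta$. By Theorem \ref{Thm1}, $K$ is compact if and only if $T_\bn[B]\to0$ in all the remaining cases. For those, put
\[
\mathcal N_\ell(\rho)=\int_{\rho-\ell}^{\rho+\ell}\int_{\hat\theta\leq\ell/\rho}B(x,\cos\theta)\,d\bo\,dx .
\]
If $|\bn|=\rho$ is large and $|x-\rho|\leq\ell$, the part of the sphere $|\bg|=x$ inside the ball $|\bg-\bn|\leq\ell$ has area $\pi x(\ell^2-(x-\rho)^2)/\rho$. Lemma \ref{L4} therefore gives
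\[
c\,\mathcal N_{\ell_-/2}(|\bn|)\leq T_\bn[B]\leq C\,\mathcal N_{\ell_+}(|\bn|).
\]
The quantity $\mathcal N_\ell$ increases with $\ell$, and temperedness gives $\mathcal N_\ell(\rho)\leq C_k\,\mathcal N_{\ell/k}(\rho/k)$ for $k\geq1$. So the property $\mathcal N_\ell(\rho)\to0$ does not depend on $\ell$.

Finally, $\rho^2$ is within $O(\sqrt\rho)$ of a sum of two squares of integers. Hence every large $\rho$ is within $o(1)$ of some $|\bn|$, and then $\mathcal N_{\ell/2}(\rho)\leq\mathcal N_\ell(|\bn|)$. It follows that $T_\bn[B]\to0$ if and only if $\mathcal N_1(\rho)\to0$.
\end{proof}

\section{Bounds on the collision frequency and relative compactness\label{S6}}

It remains to prove Theorem \ref{Thm4}.

\medskip
\begin{proof}
Fix $\alpha,\beta$, and write $\zeta=\zeta_\ab$, $\zeta_-=\min\{\zeta,0\}$, and $b=b_\ab$. From $E\leq H+H_*$ and $H\leq C(E+H_*)$ we get
\begin{equation}
\frac{c}{1+H_*}\leq\frac{1+E}{1+H}\leq1+H_* . \label{EH}
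\end{equation}
By \eqref{weak}, the function $F=B_\ab(1+E)^{-\zeta/2}$ satisfies $F\leq Cb\,(1+E^{\zeta_-/2})$. Since $E\geq W$ and $\zeta_->-3-\delta_\beta$, formula \eqref{W} shows that
\begin{equation}
\sup_{\bZ}\int\left(1+E^{\zeta_-/2}\right)e^{-H_*/4}\,d\bZ_*<\infty. \label{unif}
\end{equation}
So $\Sigma[F]<\infty$, and \eqref{EH} yields
\[
\int B_\ab\,e^{-H_*}\,d\varpi_E\,d\bZ_*\leq C(1+H)^{\zeta/2}.
\]
For the reverse inequality, use the lower bound in \eqref{weak} on the set where $|\bx_*|\leq2$, $|\bg|\geq1$, and $I_*\leq1$. The measure of this set is bounded below uniformly in $\bZ$, and $E\asymp1+H$ on it. Summation over $\beta$ gives $\nu_\alpha\asymp(1+H)^{\zeta_\alpha/2}$, as claimed.

Now fix also $j$. Since $\zeta\leq\min\{\zeta_\alpha,\zeta_{\ha}\}$, the bounds \eqref{S} and \eqref{EH} give
\[
\nu_\alpha(\bZ)^{-p}\,\nu_{\ha}(\hat{\bZ})^{p-1}\leq C(1+E)^{-\zeta/2}e^{S/4}.
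\]
By Lemma \ref{L2}(ii), it is enough to prove that $\cK[Fe^{-S/4}]$ is compact. We split $F=F\one_{b\leq L}+F\one_{b>L}$.

The first part is at most $CL(1+E^{\zeta_-/2})$. The kernels $1$ and $E^{\zeta_-/2}$ are of the form \eqref{B0}, with $a=0$ and a constant angular factor, and they satisfy \eqref{C1}--\eqref{C4}. By Steps I--III above they fulfil the criterion of Theorem \ref{Thm1}(b), and hence \eqref{quarter} holds for them. By Lemma \ref{L2}(ii), $\cK[F\one_{b\leq L}e^{-S/4}]$ is compact.

For the second part, \eqref{unif} gives $\Sigma[F\one_{b>L}]\leq C\int b\,\one_{b>L}\,d\varpi$, which tends to zero as $L\to\infty$. By the symmetries of the collision kernels, $F^\dagger$ is the function $F$ of the pair $(\alpha,\beta)$ or $(\beta,\alpha)$. Thus $\Sigma[(F\one_{b>L})^\dagger]\leq\Sigma[F^\dagger]<\infty$. By \eqref{schur}, $\|\cK[F\one_{b>L}e^{-S/4}]\|\to0$, and so $\cK[Fe^{-S/4}]$ is a norm limit of compact operators.
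\end{proof}

\end{document}
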